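\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[teo]{}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\inn}{\operatorname{inn}}
\newcommand{\push}{\operatorname{push}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title{The smallest base of a family of Galois covers of the line}
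\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghigi and Tamborini attach to each topological type of $G$-cover of the line a collection of families over finite \'etale covers of $\M_{0,n}$. They obtain a smallest base when $G$ is abelian or centerless. We study the existence of a smallest base for an arbitrary finite group. We give a condition on the local monodromy classes and the lifting invariant which is always sufficient, and which is necessary as soon as each class occurs often enough. From it we deduce, with no restriction on $n$, exactly which groups always have a smallest base. The first group that does not has order $12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how small the base of a family of Galois covers of the line can be, if the family is to contain all covers of a given topological type.

Let $G$ be a finite group with center $Z$. For $n\geq 3$ put $\Gamma_n=\langle\gamma_1,\dots,\gamma_n\mid\gamma_1\cdots\gamma_n=1\rangle$. A \emph{datum} is an epimorphism $\theta:\Gamma_n\to G$ such that all $g_i:=\theta(\gamma_i)$ are different from $1$. A geometric basis identifies $\Gamma_n$ with the kernel of
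\[
p:K:=\pi_1(\M_{0,n+1})\longrightarrow H:=\pi_1(\M_{0,n}).
\]
Ghigi and Tamborini \cite{GT} consider the set $\I$ of pairs $a=(H_a,f_a)$, where $H_a\subset H$ has finite index and $f_a:p^{-1}(H_a)\to G$ is a morphism extending $\theta$. One writes $a\geq b$ if $f_a$ is a restriction of $f_b$. By their main result \cite[Thm.~1.4]{GT}, $\I$ is a non-empty directed set, and each $a\in\I$ gives a family $\mathscr C_a\to\Y_a$ containing all $G$-curves of the type of $\theta$. Here $\Y_a$ is the pointed cover of $\M_{0,n}$ with group $H_a$. They single out a family in two cases: $\I$ has a minimum if $Z=1$, and some $\Y_a$ equals $\M_{0,n}$ if $G$ is abelian.

\begin{say}
Every $H_a$ lies in the stabilizer $H_\theta\subset H$ of the class of $\theta$ modulo $\operatorname{Inn}G$. The corresponding cover $\Y_\theta$ of $\M_{0,n}$ is a component of the coarse Hurwitz space with ordered branch points. We call $\theta$ \emph{neutral} if $\Y_a=\Y_\theta$ for some $a\in\I$.

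The question of whether a Hurwitz space carries a family goes back to Fried \cite{Fr}; see also \cite{CH}, and \cite{FV} for centerless groups. D\`ebes, Douai and Emsalem \cite{DDE} study the obstruction, which in our setting is a class in $H^2(H_\theta,Z)$. Some sufficient conditions for its vanishing are known, for instance that $Z$ be a direct factor of $G$ (compare \cite{DD}) or that $H_\theta$ be free. Wewers \cite{We} uses tangential base points to compute its specializations over local fields, and Lopez \cite{Lo} computes a related Brauer class for cyclic covers with unordered branch points. To our knowledge, no criterion for the vanishing of the class was available for a general group.

We will see that the problem concerns torsion, at the primes dividing $|Z|$, in the first homology of an \emph{ordered} Hurwitz space. The computations of stable homology in \cite{LL1,LL2} invert $|G|$, and the results of \cite{HMW} on ordered Hurwitz spaces are rational. So they do not detect this torsion.
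\end{say}

\begin{say}\label{criterion}
Let us describe the criterion. Let $c\subset G-\{1\}$ be a union of conjugacy classes that generates $G$, and put
\[
U=\langle e_g,\ g\in c\mid e_ge_he_g^{-1}=e_{ghg^{-1}}\rangle .
\]
The map $\pi:U\to G$, $e_g\mapsto g$, is a central extension. Denote its kernel by $A$. The centralizer of $e_g$ is $U_g=\pi^{-1}(C_G(g))$, and $Z(U)=\pi^{-1}(Z)$. A datum $\theta$ determines the union $c(\theta)$ of the classes of the $g_i$ and, for $c=c(\theta)$, the \emph{lifting invariant} $u(\theta)=e_{g_1}\cdots e_{g_n}\in A$.

In Section \ref{sec:traces} we define, by explicit chains, an abelian group $\Pi$ and a bilinear pairing
\[
\langle\ ,\ \rangle:Z(U)\times A\longrightarrow\Pi .
\]
Both depend only on $(G,c)$. The group $\Pi$ is the second homotopy group of the quandle space of $c$ \cite{FRS,No}, and the pairing is the class of a cabled Hopf link.

For a group $\Gamma$ let $\Gamma^{(m)}$ be the subgroup generated by commutators and $m$-th powers. For $m\geq1$ and $u\in A$ set
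\[
R_m(c)=\pi\Big(\bigcap_{g\in c}U_g^{(m)}\Big),\qquad
R_m(c,u)=\pi\Big\{t\in\bigcap_{g\in c}U_g^{(m)}:\ \langle t,u\rangle\in m\Pi\Big\}.
\]
Then $Z^m\subset R_m(c,u)\subset R_m(c)\subset Z$. Note that $R_m(c)$ can be computed inside the finite group $U/A^m$.
\end{say}

\begin{say}
Section \ref{sec:braids} fixes the notation for braids and recalls the Conway--Parker theorem. In Section \ref{sec:base} we translate neutrality into a statement on characters of the stabilizer of $\theta$ in the pure braid group. Sections \ref{sec:traces}--\ref{sec:labels} study such characters. The central point is that on braids with few strands, chosen suitably, a character does not depend on the names of the strands, and therefore comes from $\Pi$. The criterion is proved in Section \ref{sec:proof}. Section \ref{sec:oneclass} treats a single conjugacy class and small groups, and Section \ref{sec:few} treats few branch points. Our main result is the following.
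\end{say}

\begin{teo}\label{main}
Let $G$ be a finite group with center $Z$. Let $\theta$ be a datum, $c=c(\theta)$ and $u=u(\theta)$.
\begin{enumerate}
\item There is a smallest base, i.e.\ an $a\in\I$ with $H_b\subset H_a$ for all $b\in\I$, if and only if $\theta$ is neutral. The set $\I$ has a minimum if and only if $Z=1$ or $n=3$.
\item The datum $\theta$ is neutral if
\begin{equation}\tag{$*$}\label{star}
R_m(c,u)=Z^m\quad\text{for every $m$ dividing $|G|$}.
\end{equation}
\item There is $n_0=n_0(G)$ with the following property: if each conjugacy class in $c$ contains $g_i$ for at least $n_0$ indices $i$, then $\theta$ is neutral if and only if \eqref{star} holds.
\item All data $\theta'$ with $c(\theta')=c$, with any number of branch points, are neutral if and only if $R_m(c)=Z^m$ for every $m$ dividing $|G|$. So every topological type of $G$ has a smallest base if and only if this holds for every $c$.
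\item If $c$ is the conjugacy class of a single element $g$, the condition in \textup{(4)} says that $Z$ is a direct factor of $C_G(g)$.
\item Every datum with $n\leq4$ is neutral. For every $d\geq2$ there is a datum with $n=5$ and $|G|=d^5$ such that $\Y_\theta=\M_{0,5}$, while every $\Y_a$ has degree at least $d$ over it.
\end{enumerate}
\end{teo}

\begin{say}
The constant $n_0$ comes from a compactness argument and we have no explicit bound for it. Some lower bound is needed in (3), see \ref{needed}. Thus for a single datum with $n\geq5$ below this range we prove only the sufficient condition (2). Part (4) has no such restriction and does not involve $\Pi$.
\end{say}

\section{Braids and words}\label{sec:braids}

\begin{say}
Let $B_k\supset P_k$ be the braid group and the pure braid group. Let $F_k$ be the free group on $x_1,\dots,x_k$ and put $D=x_1\cdots x_k$. The generator $\sigma_i$ acts on $F_k$ by $x_i\mapsto x_ix_{i+1}x_i^{-1}$, $x_{i+1}\mapsto x_i$. The full twist $\Delta^2$ acts as $\inn_D$.

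We view a $k$-tuple $\bh$ of elements of a group as the morphism $w\mapsto\bh(w)$ defined on $F_k$, and call $\bh(D)$ its \emph{product}. Braids act on the right by $\bh b=\bh\circ b$. Thus $\sigma_i$ replaces two adjacent entries $(g,h)$ by $({}^gh,g)$, where ${}^gh=ghg^{-1}$. We write $\otimes$ for the juxtaposition of braids, $\lk_{ij}:P_k\to\ZZ$ for the linking numbers, and $w_i$ for the exponent sum of $x_i$ in $w\in F_k$.
\end{say}

\begin{say}
We need two standard morphisms from $F_k$ to pure braid groups, see \cite[Ch.~1]{Bi}. The formulas below are checked on generators. The rule
\[
\push(x_l)=\sigma_l\cdots\sigma_{k-1}\sigma_k^{-2}\sigma_{k-1}^{-1}\cdots\sigma_l^{-1}
\]
identifies $F_k$ with the kernel of the map $P_{k+1}\to P_k$ that forgets the last strand. Replacing that strand by a cable of parallel strands, we get a morphism which we still denote by $\push$. For $b\in B_k$, and for a tuple $\by$ with central product carried by the cable,
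\begin{gather}
(b\otimes1)\push(w)(b\otimes1)^{-1}=\push(b(w)),\label{p1}\\
(\bh,\by)\push(w)=\big(\bh,\ \bh(w)^{-1}\by\,\bh(w)\big).\label{p2}
\end{gather}
If $w\in F_l$ with $l<k$, let $\epsilon$ be the braid with negative crossings that moves the cable to the left past the strands $l+1,\dots,k$. Then
\begin{equation}\label{p3}
\push(w)=\epsilon\,(\push(w)\otimes1)\,\epsilon^{-1},
\end{equation}
where the right-hand $\push$ is the one for $F_l$. When the cable has central product, $\epsilon$ merely reorders the entries.

Next put $b_l=\sigma_{l-1}^{-1}\cdots\sigma_1^{-1}$, so that $b_l(x_1)=x_l$. Define $J=J_k:F_k\to P_k$ by
\[
J(x_1)=\sigma_1\cdots\sigma_{k-1}\sigma_{k-1}\cdots\sigma_1,\qquad J(x_l)=b_lJ(x_1)b_l^{-1}.
\]
In $J(x_l)$ the $l$-th strand encircles all the others. If $\bh$ has central product, then
\begin{equation}\label{j1}
\bh J(w)=\bh(w)\,\bh\,\bh(w)^{-1}.
\end{equation}
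In other words $J(w)$ acts as $\inn_w$ on $F_k/[D,F_k]$. Moreover $\lk_{ij}J(w)=w_i+w_j$. Finally $J_{k+1}(x_l)=\push(x_l)^{-1}(J_k(x_l)\otimes 1)$ for $l\leq k$. Using \eqref{p1}, \eqref{j1} and induction on the length of $w\in F_k$, this gives
\begin{equation}\label{j2}
J_{k+1}(w)=\push(w^*)^{-1}(J_k(w)\otimes1),\qquad w^*\equiv w \bmod [D,F_k].
\end{equation}
\end{say}

\begin{say}
Fix $c=c_1\sqcup\dots\sqcup c_r$ as in \ref{criterion}, the $c_\kappa$ being conjugacy classes, and put $q=|G|$. The abelianization of $U$ is a map $\deg:U\to\ZZ^r$. Its kernel is finite, because $Z(U)$ has finite index.

A \emph{word} is a tuple $\bh=(h_1,\dots,h_k)$ of elements of $c$, its \emph{letters}. Concatenation is written as a product. Put $\tilde\bh=(e_{h_1},\dots,e_{h_k})$ and $[\bh]=e_{h_1}\cdots e_{h_k}\in U$. The map $\bh\mapsto\tilde\bh$ commutes with braids. We write $\bh\sim\bh'$ for words in the same braid orbit, and $B_\bh\supset P_\bh$ for the stabilizers of $\bh$ in $B_k$ and $P_k$.

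A \emph{block} is a word $(g,\dots,g)$ of length $q$. It has product one, so it can be moved past other letters without changing any letter. Its class $e_g^q$ is central, hence depends only on the conjugacy class of $g$. Let $\bv$ be the concatenation of one block for each $g\in c$.
\end{say}

The next result is due to Conway and Parker (see the appendix of \cite{FV}) and, in this form, to Ellenberg, Venkatesh and Westerland. A proof is in \cite[Thm.~3.1]{Wo}.

\begin{teo}\label{CP}
There is $n_1$ such that, for every $x\in U$ with all coordinates of $\deg x$ at least $n_1$, the words $\bh$ with $[\bh]=x$ whose letters generate $G$ form exactly one braid orbit.
\end{teo}

We call such words \emph{rich}. We enlarge $n_1$ so that every rich word is equivalent to a word beginning with $\bv$. Every element of $U$ has the form $[\bh][\bv]^{-j}$. By the theorem, $[\bh]=[\bh']$ implies $\bh\bv^j\sim\bh'\bv^j$ for large $j$, and every word is an initial segment of a word equivalent to some $\bv^j$.

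\begin{say}
Suppose we are given a set of \emph{labels}, each assigned to one of the classes $c_\kappa$. A \emph{labelled word} is a word whose letters carry distinct labels of their own class. Braids carry the labels along the strands. So the stabilizer of a labelled word $\bh$ is $P_\bh$.
\end{say}

\begin{lemma}\label{young}
If $\bh$ is equivalent to a word beginning with $\bv$, then $B_\bh$ induces all class-preserving permutations of the labels. Hence two rich labelled words with the same labels and the same class in $U$ are equivalent.
\end{lemma}

\begin{proof}
The group of permutations of the labels induced by the stabilizer is the same for all words in the orbit. It contains the transposition of two labels whose letters are equal in some word of the orbit: move the left letter to the right until the two are adjacent, and cross them.

Assume that $\bh$ begins with $\bv$, and let $g,h\in c$ with ${}^hg\neq g$. Place the block of $h$ just before the block of $g$ and apply one crossing. One label of the block of $g$ now has letter ${}^hg$, so it can be transposed with a label of the block of ${}^hg$. As $c$ generates $G$, these transpositions connect all the labels of a class.
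\end{proof}

\section{The smallest base}\label{sec:base}

\begin{say}\label{defE}
Sending the extra point to $\infty$ identifies $K$ with $P_n/\langle\Delta^2\rangle$. Under this identification the action of $K$ by conjugation on $\Gamma_n=F_n/\langle\!\langle D\rangle\!\rangle$ is induced by the action of braids on $F_n$, and it is faithful (see \cite[Ch.~8--9]{FM}). By \eqref{j1}, $J$ induces the inclusion $\Gamma_n\subset K$. In particular $J(D)$ is a power of $\Delta^2$, and linking numbers show that $J(D)=\Delta^4$.

Let $\bg=(g_1,\dots,g_n)$ be the word of a datum $\theta$. Then $P_\bg/\langle\Delta^2\rangle$ is the group of $k\in K$ with $\theta\circ\inn_k=\theta$. Set
\[
E=\big(P_\bg/\langle\Delta^2\rangle\big)/\ker\theta .
\]
The group $p^{-1}(H_\theta)/\ker\theta$ is generated by $G=\Gamma_n/\ker\theta$ and by the centralizer of $G$, which is $E$. Since $G\cap E=Z$, we have a central extension
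\begin{equation}\label{ext}
1\longrightarrow Z\longrightarrow E\longrightarrow H_\theta\longrightarrow1 .
\end{equation}
The elements of $P_\bg$ lying over $z\in Z$ are the braids $J(w)\Delta^{2j}$ with $\bg(w)=z$ and $j\in\ZZ$.
\end{say}

\begin{lemma}\label{split}
The map $a\mapsto\ker f_a/\ker\theta$ is an order reversing bijection from $\I$ to the set of finite index subgroups $S\subset E$ with $S\cap Z=1$, and $H_a$ is the image of $S$. The datum $\theta$ is neutral if and only if $Z\cap E^{(m)}=Z^m$ for all $m$ dividing $q$.
\end{lemma}

\begin{proof}
For $k\in p^{-1}(H_a)$ we have
\begin{equation}\label{conj}
\theta\circ\inn_k=\inn_{f_a(k)}\circ\,\theta .
\end{equation}
Hence $H_a\subset H_\theta$, the group $S=\ker f_a/\ker\theta$ lies in $E$, and $p^{-1}(H_a)/\ker\theta=G\times S$. Conversely, given $S$, the projection $G\times S\to G$ defines an element of $\I$.

So $\theta$ is neutral if and only if $Z$ is a direct factor of $E$, that is, if and only if $Z\to E^{\mathrm{ab}}$ is split injective. The stated condition says that this map is injective (take $m=q$) with pure image. A finite pure subgroup of an abelian group is a direct summand.
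\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(1)}]
For the first claim it is enough to show that every $h\in H_\theta-\{1\}$ lies in some $H_a$. Since $\I\neq\emptyset$, there is a normal subgroup $E_0\subset E$ of finite index with $E_0\cap Z=1$. Lift $h$ to $\tilde h\in E$ and let $e$ be the order of $\tilde h$ modulo $E_0$.

The group $H$ embeds in $P_{n-1}$, which is residually torsion-free nilpotent \cite{FR}. Hence $H$ is torsion-free, and residually a finite $\ell$-group for every prime $\ell$. So $H$ has a finite quotient in which the order of $h$ is a multiple of $e$. Let $E_1$ be the kernel of the map from $E_0$ to this quotient. If $\tilde h^jy\in Z$ with $y\in E_1$, then $e$ divides $j$, so $\tilde h^jy\in E_0\cap Z=1$. Thus $S=\langle\tilde h\rangle E_1$ gives an $a\in\I$ with $h\in H_a$.

If $Z=1$, then $S=E$ is the minimum of $\I$. If $n=3$, then $\I$ has one element. Otherwise $H$ surjects onto $\ZZ$, so for every $a$ there is a non-trivial morphism $H_a\to Z$. Multiplying $f_a$ by it we obtain $b\neq a$ with $H_b=H_a$. So $a$ is not a minimum.
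\end{proof}

\section{Traces}\label{sec:traces}

\begin{defin}
A \emph{trace} with values in an abelian group $M$ is a collection of morphisms $\lambda_\bh:B_\bh\to M$, one for each word, such that
\begin{enumerate}
\item[(T1)] $\lambda_{\bh b}(b^{-1}\gamma b)=\lambda_\bh(\gamma)$ for every braid $b$;
\item[(T2)] $\lambda_{\bh\bk}(\gamma\otimes1)=\lambda_\bh(\gamma)$ for every word $\bk$.
\end{enumerate}
A \emph{pure trace} is defined in the same way with $P_\bh$ in place of $B_\bh$. A \emph{labelled trace} is defined like a pure trace, but is indexed by labelled words. A labelled trace \emph{of size $L$} is only given on words of length at most $L$, on a set of labels with at least $L$ elements in each class.
\end{defin}

Moving $\bh$ to the right past $\bk$ shows that, in the presence of (T1), condition (T2) is equivalent to $\lambda_{\bk\bh}(1\otimes\gamma)=\lambda_\bh(\gamma)$. We use both forms. The equivalence $(h,g,g)\sim({}^hg,{}^hg,h)$ shows that the value of a trace on $\sigma_1\in B_{(g,g)}$ depends only on the class of $g$. The same holds for a pure trace and $\sigma_1^2$.

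\begin{say}\label{defPi}
Let $C_1$ and $C_2$ be the free abelian groups on the symbols $(g;x)$ and $(g,h;x)$, with $g,h\in c$ and $x\in U$. Define $\partial:C_2\to C_1$ by
\[
\partial(g,h;x)=(g;e_hx)+(h;x)-({}^gh;e_gx)-(g;x).
\]
Let $\Pi$ be the quotient of $\ker\partial$ by the subgroup generated by the elements $(g,g;x)$ and
\begin{equation}\label{YB}
(g,h;e_kx)+(g,k;x)+({}^gh,{}^gk;e_gx)-(h,k;x)-(g,{}^hk;e_hx)-(g,h;x).
\end{equation}
This is $H_2$ of the universal cover of the quandle space of $c$, but we will only use the definition just given.

To the crossing $\sigma_i:\bh\to\bh\sigma_i$ we give the \emph{weight} $(h_i,h_{i+1};[h_{i+2},\dots,h_k])$, and to its inverse the opposite weight. The element \eqref{YB} is the difference between the total weights of the two sides of the braid relation. So the total weight of a braid applied to $\bh$ is well defined modulo the above relations. The boundary of the weight of $\sigma_i$ is the difference of the chains $\sum_j(h_j;[h_{j+1},\dots,h_k])$ attached to $\bh$ and to $\bh\sigma_i$. Hence the total weight of $\gamma\in B_\bh$ is an element $\cl_\bh(\gamma)\in\Pi$. Clearly $\cl$ is a trace. It is the quandle homotopy invariant \cite{FRS,No} of the closure of $\gamma$.
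\end{say}

The next lemma is an elementary form, in degree one, of the group completion argument that relates Hurwitz spaces to rack spaces, see \cite{RW}.

\begin{lemma}\label{universal}
Let $\lambda$ be a trace with $\lambda_{(g,g)}(\sigma_1)=0$ for all $g$. Then $\lambda=\phi\circ\cl$ for some morphism $\phi:\Pi\to M$.
\end{lemma}

\begin{proof}
Consider the groupoid of words and braids, with composition from left to right. Take its direct limit under $\bh\mapsto\bh\bv$, and write the objects of the limit as $\bh\bv^{-j}$. Words act on the limit by concatenation on the left, and $\lambda$ is defined on its loops. By Theorem \ref{CP} its connected components correspond bijectively to the elements of $U$.

Choose an object $\bw_x$ in the component of each $x\in U$, and arrows $(g)\bw_x\to\bw_{e_gx}$ for all $g$ and $x$. Absorbing the letters of $\bh$ one at a time, starting from the right, we get an arrow $\alpha(\bh,x):\bh\bw_x\to\bw_{[\bh]x}$. For a braid $b$ put
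\[
\phi(\bh,b;x)=\lambda\big(\alpha(\bh,x)^{-1}\,(b\otimes1)\,\alpha(\bh b,x)\big).
\]
This is additive under composition of braids, and equals $\lambda_\bh(b)$ if $b\in B_\bh$. Set $\phi(g,h;x)=\phi((g,h),\sigma_1;x)$.

Take $b=\sigma_i$. The arrows absorbing $h_{i+2},\dots,h_k$ commute with $\sigma_i$ and cancel. The arrows absorbing $h_1,\dots,h_{i-1}$ only conjugate the loop. So by (T1) and (T2),
\[
\phi(\bh,\sigma_i;x)=\phi(h_i,h_{i+1};[h_{i+2},\dots,h_k]\,x).
\]
The braid relation now shows that $\phi$ kills \eqref{YB}, and $\phi(g,g;x)=0$ by hypothesis. Taking $x=1$ we get $\lambda=\phi\circ\cl$.
\end{proof}

Let $\lk_\kappa$ be the sum of the linking numbers of all pairs of strands of class $c_\kappa$. It is a pure trace.

\begin{prop}\label{pure}
Every pure trace has the form $\phi\circ\cl+\sum_\kappa \lk_\kappa\cdot\, a_\kappa$, with $\phi:\Pi\to M$ a morphism and $a_\kappa\in M$.
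\end{prop}

\begin{proof}
After subtracting a suitable sum $\sum\lk_\kappa\cdot\,a_\kappa$, the pure trace $\lambda$ vanishes on $\sigma_1^2\in P_{(g,g)}$ for all $g$. Put $B=\bigcup_jB_{\bv^j}$ and $P=\bigcup_jP_{\bv^j}$. By Lemma \ref{young}, $\mathfrak S=B/P$ is a product of $r$ infinite finitary symmetric groups. The map $\lambda:P\to M$ is $B$-invariant, so $\bar B=B/\ker\lambda$ is a central extension of $\mathfrak S$ by $\lambda(P)$. Let $s_\kappa\in\bar B$ be the image of a generator $\sigma_i$ lying inside a block of class $c_\kappa$. Then $s_\kappa^2=1$.

Two disjoint transpositions of $\mathfrak S$ have commuting lifts, since up to simultaneous conjugation they come from two commuting generators $\sigma_i\in B$. The centralizer of a transposition is generated by itself and by the transpositions disjoint from it. Hence the conjugacy class of $s_\kappa$ maps bijectively onto the set of transpositions of the $\kappa$-th factor. These preferred lifts are involutions and are permuted by conjugation, so they satisfy the Coxeter relations and split the extension. Therefore $\lambda$ extends to a morphism $B\to M$ that kills every $s_\kappa$.

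For a word $\bh$ choose $\bk,j,b$ with $\bv^jb=\bh\bk$. This gives an embedding $\gamma\mapsto b(\gamma\otimes1)b^{-1}$ of $B_\bh$ in $B$. It is unique up to conjugation in $B$: two choices with the same $j$ have $[\bk]=[\bk']$, hence $\bk\bv^l\sim\bk'\bv^l$ for large $l$. So the morphism $B\to M$ defines a trace extending $\lambda$, and Lemma \ref{universal} applies to it.
\end{proof}

\begin{say}\label{pairing}
We now define the pairing. Let $\bb$ be a word with product one, and let $U_\bb$ be the intersection of the groups $U_g$ for $g$ a letter of $\bb$. For a word $\ba$ with $[\ba]\in U_\bb$, let $\beta=\push(D)^{-1}$ be the braid in which the cables $\ba$ and $\bb$ go once around each other. By \eqref{p2}, $\beta\in P_{\ba\bb}$.

Let $\lambda$ be a trace of any of the three kinds. Since $\beta$ commutes with the braids inside each cable, $\lambda_{\ba\bb}(\beta)$ does not change if $\ba$ or $\bb$ is replaced by an equivalent word. It is additive under concatenation in $\ba$, by \eqref{p3}. If $[\ba]$ is central it is also additive in $\bb$, since the braid $\beta$ for $\bb\bb'$ is the product of a conjugate of the one for $\bb'$ and of the one for $\bb$.

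Take $\lambda=\cl$. By Theorem \ref{CP}, $[\ba]\mapsto\cl_{\ba\bb}(\beta)$ is well defined and extends to a morphism $U_\bb\to\Pi$. Its restriction to $Z(U)$ depends only on $[\bb]$ and extends to a bilinear pairing
\[
Z(U)\times A\to\Pi,\qquad\langle[\ba],[\bb]\rangle=\cl_{\ba\bb}(\beta).
\]
If all letters of $\bb$ are powers of $g$, then $U_\bb\supset U_g$. So in this case
\begin{equation}\label{period}
t\in Z(U)\cap U_g^{(m)}\ \Longrightarrow\ \langle t,[\bb]\rangle\in m\Pi .
\end{equation}
In particular $R_m(c,u)$ depends only on $u$ modulo $A_0=\langle e_g^q:g\in c\rangle$, and it equals $R_m(c)$ for $u\in A_0$. The subgroup $A_0$ has finite index in $A$.
\end{say}

\begin{lemma}\label{hopf}
Let $\bh$ have product one and let $\bh(w)\in Z$. Then $\cl_\bh(J(w))=\langle\tilde\bh(w),[\bh]\rangle$.
\end{lemma}

\begin{proof}
Both sides are morphisms on $\bh^{-1}(Z)$. A subgroup of finite index in $F_k$ is generated by the positive words that it contains. So we can assume $w=x_{l_1}\cdots x_{l_s}$. Put
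\[
\bh_\nu=\bh J(x_{l_1}\cdots x_{l_\nu}),\qquad a_\nu=\bh_{\nu-1}(x_{l_\nu}),\qquad\ba=(a_s,\dots,a_1).
\]
By \eqref{j1}, applied in $G$ and in $U$, we have $\bh_\nu=a_\nu\bh_{\nu-1}a_\nu^{-1}$ and $[\ba]=\tilde\bh(w)$.

The braid $\beta\in P_{\ba\bh}$ is a product of $s$ factors. The $\nu$-th factor takes $\ba\bh_{\nu-1}$ to $\ba\bh_\nu$. By \eqref{p3} it moves the cable next to the letter $a_\nu$, applies to $(a_\nu)\bh_{\nu-1}$ the braid $T=\sigma_1\cdots\sigma_k\sigma_k\cdots\sigma_1$, and moves the cable back. As $T$ commutes with $1\otimes B_k$, for $l=l_\nu$ we have
\[
T=(1\otimes b_l)\,\sigma_1\,(1\otimes J(x_1))\,\sigma_1\,(1\otimes b_l)^{-1}.
\]
Each of the two displayed crossings $\sigma_1$ acts on two letters equal to $a_\nu$. So it has weight zero in $\Pi$, and deleting it changes no other weight. After the deletion the $\nu$-th factor becomes $1\otimes J(x_{l_\nu})$, and $\beta$ becomes $1\otimes J(w)$.
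\end{proof}

\section{Pushing a block}\label{sec:push}

Let $\bw$ be a word of length $k$, and put $F=F_k$ and $F_g=\bw^{-1}(C_G(g))$. The elements $w\,\gamma(w)^{-1}$, with $w\in F$ and $\gamma\in P_\bw$, generate a normal subgroup $[F,P_\bw]$ of $F$. Set $Q(\bw)=F/[F,P_\bw]$. The morphisms $\bw$ and $\tilde\bw$ factor through $Q(\bw)$.

\begin{lemma}\label{factor}
Let $\lambda$ be a labelled trace of size at least $k+q$, and let $\bw\bb$ be a labelled word, where $\bb$ is a block with letter $g$. Then
\[
\mu_\bb(w):=\lambda_{\bw\bb}(\push(w))
\]
is a morphism on $F_g$ that vanishes on $[F,P_\bw]$.
\end{lemma}

\begin{proof}
By \eqref{p2}, $\push(F_g)\subset P_{\bw\bb}$. Let $w\in F$ and $\gamma\in P_\bw$. By \eqref{p1},
\[
\push(w\,\gamma(w)^{-1})=\push(w)(\gamma\otimes1)\push(w)^{-1}\cdot(\gamma\otimes1)^{-1}.
\]
The braid $\push(w)$ takes $\bw\bb$ to $\bw\bb^*$ for some block $\bb^*$. So the value of $\lambda$ on this product is $\lambda_{\bw\bb^*}(\gamma\otimes1)-\lambda_{\bw\bb}(\gamma\otimes1)$, which is zero by (T2).
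\end{proof}

\begin{lemma}\label{Q}
Let $\bw$ be a concatenation of blocks, with at least two blocks for each $g\in c$.
\begin{enumerate}
\item If $x_i$ and $x_j$ have the same letter, then $x_ix_j^{-1}$ is central in $Q(\bw)$.
\item The morphism $\tilde\bw:Q(\bw)\to U$ has a section $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute in $Q=Q(\bw)$, where the tuple $(x_1,\dots,x_k)$ is fixed by $P_\bw$. The full twist on a run of consecutive blocks lies in $P_\bw$. So the product of the generators of such a run commutes with each of them. Comparing two runs that differ by one block, we see that the product of the generators of a block is central. Hence the blocks can be reordered without changing the entries of the tuple, and any block can be placed last. Pushing that block, we get from \eqref{p2}:
\begin{itemize}
\item[($\dagger$)] the generators of a block with letter $g$ commute with every $w\in F_g$ that does not involve them.
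\end{itemize}
Two generators with the same letter commute. Indeed they can be made adjacent without being changed, and the square of their crossing fixes $\bw$. Together with ($\dagger$) this proves (1).

By (1), and since each letter has two blocks, any $w\in F_g$ can be modified by a central element so as to avoid a given block. So ($\dagger$) shows that $F_g$ centralizes every generator with letter $g$. Choose one generator for each class $c_\kappa$. By what we just proved, its conjugacy class in $Q$ maps bijectively onto $c_\kappa$. Let $s(e_g)$ be the member of this conjugacy class lying over $g$. These elements satisfy the relations of $U$, and $\tilde\bw(s(e_g))=e_g$.
\end{proof}

\section{Independence from the labels}\label{sec:labels}

In this section we pass from labelled traces to pure traces. We first extract a trace that sees only the order of the labels, by the usual construction of indiscernibles. We then show that such a trace does not see the labels at all.

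Take as labels the set $\{1,\dots,r\}\times\mathbb Q$ with the lexicographic order, the first coordinate giving the class. Call a labelled trace \emph{spreadable} if $\lambda_\bw$ is unchanged by any relabelling of $\bw$ that preserves classes and order.

\begin{lemma}\label{spread}
A spreadable trace does not depend on the labels. So it is a pure trace.
\end{lemma}

\begin{proof}
Let $i<j$ be labels of $\bw$ of the same class, with no label of $\bw$ between them. It suffices to show that exchanging $i$ and $j$ does not change $\lambda_\bw$. Choose $i'>j$ of the same class such that $\bw$ has no label in $(j,i']$. Let $\bw'$ be $\bw$ with $i$ replaced by $i'$. By spreadability we have to prove that $\lambda_\bw=\lambda_{\bw'}$.

By (T1) and (T2) we may add letters with labels outside $[i,i']$ and pass to an equivalent word. By Theorem \ref{CP} and Lemma \ref{young} we can thus assume that $\bw$ is as in Lemma \ref{Q} and that its last two labels are $j,i$. Let $k$ be its length and $g$ its last letter. Let $\bb$ be a block with letter $g$, whose first label is $i'$ and whose other labels are new and lie outside $[i,i']$. Let $\bb'$ be $\bb$ with $i'$ replaced by $i$.

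Given $\gamma\in P_\bw$, let $\gamma^\sharp$ be obtained by replacing its last strand with $q+1$ parallel strands. Since $g^{q+1}=g$, the braid $\gamma^\sharp$ fixes $\bw\bb$. Forgetting the last $q$ strands, which form a cable, gives back $\gamma$. Hence $\gamma^\sharp=(\gamma\otimes1)\push(w)$ for some $w\in F$, and $w\in F_g$ by \eqref{p2}. Moreover $\gamma^\sharp$ commutes with $\sigma_k$, and $(\bw\bb)\sigma_k=\bw'\bb'$. So (T1) and (T2) give
\[
\lambda_\bw(\gamma)+\mu(w)=\lambda_{\bw'}(\gamma)+\mu'(w),
\]
where $\mu$ and $\mu'$ are the morphisms of Lemma \ref{factor} for $\bw\bb$ and $\bw'\bb'$.

We claim that $\mu=\mu'$. By Lemma \ref{Q}(1), each of $x_{k-1},x_k$ equals in $Q(\bw)$ an earlier generator with letter $g$ times a central element. So modulo $[F,P_\bw]$ the group $F_g$ is generated by $F_g\cap F_{k-2}$, $x_{k-1}$ and $x_k$.

To evaluate $\mu$ and $\mu'$ on $F_g\cap F_{k-2}$ we may, by \eqref{p3}, discard the last two letters of $\bw$ and $\bw'$. The two labelled words that remain have the same order type, so the values agree.

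The braids $\push(x_{k-1})$ and $\push(x_k)$ involve only the last $q+2$ strands, all with letter $g$. So each of them is a product of $q$ conjugates of $\sigma_1^{-2}\in P_{(g,g)}$. The value $\lambda_{(g,g)}(\sigma_1^2)$ does not depend on the two labels. Indeed it depends at most on their order, and conjugation by $\sigma_1$ reverses the order. Hence $\mu$ and $\mu'$ agree on $x_{k-1}$ and $x_k$ too.
\end{proof}

\begin{prop}\label{ramsey}
Let $\bh$ be a word and let $\gamma\in P_\bh$ satisfy $\cl_\bh(\gamma)\in m\Pi$ and $\lk_\kappa(\gamma)\in m\ZZ$ for all $\kappa$. Then there is $L\geq 1$ with the following property: for every labelled trace $\lambda$ of size $L$ with values in $\ZZ/m$, there is a labelling of $\bh$ with $\lambda_\bh(\gamma)=0$.
\end{prop}

\begin{proof}
Otherwise for every large $L$ there is a trace $\lambda^L$ of size $L$, with labels $\{1,\dots,r\}\times\{1,\dots,L\}$, that is non-zero on $\gamma$ for all labellings of $\bh$. Let $\bw$ be a word with labels $i_1<\dots<i_k$ in $\{1,\dots,r\}\times\mathbb Q$. For positive integers $a_1<\dots<a_k$, let $\bw(a)$ be obtained by changing the second coordinate of $i_\nu$ to $a_\nu$. Put
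\[
\lambda_\bw(\delta)=\lim_{a_1}\cdots\lim_{a_k}\ \lim_L\ \lambda^L_{\bw(a)}(\delta),
\]
where all limits are taken in the finite set $\ZZ/m$ along a fixed non-principal ultrafilter on $\mathbb N$.

Additivity, (T1) and (T2) pass to the limit, and $\lambda$ is spreadable by construction. Also $\lambda_\bh(\gamma)\neq0$. But $\lambda$ is a pure trace by Lemma \ref{spread}, so $\lambda_\bh(\gamma)=0$ by Proposition \ref{pure}. This is a contradiction.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}

Let $\theta$ be a datum with word $\bg$, let $c=c(\theta)$ and $u=u(\theta)$, and let $E$ be as in \ref{defE}. We determine the groups $Z\cap E^{(m)}$ that appear in Lemma \ref{split}.

\begin{prop}\label{upper}
For every datum and every $m\geq1$ we have $Z\cap E^{(m)}\subset R_m(c,u)$.
\end{prop}

\begin{proof}
Let $z\in Z\cap E^{(m)}$. By \ref{defE} there are $w\in F_n$ and $j\in\ZZ$ with $\bg(w)=z$ and $J(w)\Delta^{2j}\in P_\bg^{(m)}$. Taking linking numbers gives $w_i+w_l+j\equiv0 \pmod m$ for all $i\neq l$. As $n\geq3$, all the $w_i$ are congruent to $w_1$, and $2w_1+j\equiv0$. Since $J(D)=\Delta^4$, we can replace $(w,j)$ by $(wD^{-w_1},j+2w_1)$. Then $m$ divides $j$ and all the $w_i$, and so $J(w)\in P_\bg^{(m)}$.

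Put $t=\tilde\bg(w)\in Z(U)$. By Lemma \ref{hopf}, $\langle t,u\rangle=\cl_\bg(J(w))\in m\Pi$.

Fix $i$. For $b\in P_n$ write $b(x_i)=\ell x_i\ell^{-1}$, where $\ell\in F_n$ is normalized by $\ell_i=0$. Then $\ell_l=\lk_{il}(b)$ for $l\neq i$. Since $P_\bg$ fixes $\tilde\bg$, the map $b\mapsto\tilde\bg(\ell)$ is an anti-homomorphism $P_\bg\to U_{g_i}$. So for $b=J(w)$ we have $\tilde\bg(\ell)\in U_{g_i}^{(m)}$.

By \eqref{j1}, $w^{-1}\ell$ commutes with $x_i$ in the free group $\Gamma_n$, where $x_i$ is part of a basis. Hence modulo $[D,F_n]$ the element $\ell$ is the product of $w$, a power of $x_i$ and a power of $D$. Comparing exponent sums gives $\ell\equiv w\,x_i^{-2w_i}D^{w_i}$. Thus $\tilde\bg(\ell)=t\,e_{g_i}^{-2w_i}u^{w_i}$, and so $t\in U_{g_i}^{(m)}$. Being central, $t$ lies in $U_g^{(m)}$ for every conjugate $g$ of $g_i$. Therefore $z=\pi(t)\in R_m(c,u)$.
\end{proof}

\begin{teo}\label{equality}
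There is $n_0$, depending only on $(G,c)$, such that $Z\cap E^{(m)}=R_m(c,u)$ for all $m$ dividing $q$ whenever all coordinates of $\deg u$ are at least $n_0$.
\end{teo}

\begin{proof}
\emph{Step 1: finitely many choices.}
Represent each of the finitely many cosets of $A_0$ in $A$ by a rich word $\bh$ with product one that begins with $\bv^2$. Fix such an $\bh$, of length $k$, a divisor $m$ of $q$, and $z\in R_m(c,[\bh])$. Choose $t\in\bigcap_gU_g^{(m)}$ over $z$ with $\langle t,[\bh]\rangle\in m\Pi$.

Let $s:U\to Q(\bv^2)$ be the section of Lemma \ref{Q}. Let $\zeta\in F=F_k$ be a representative of $s(t)$ involving only the strands of $\bv^2$. Since $s$ maps $U_g$ into the image of $F_g$, we have
\begin{equation}\label{zeta}
\tilde\bh(\zeta)=t,\qquad\zeta\in F_g^{(m)}\,[F,P_\bh]\quad\text{for all }g\in c .
\end{equation}
In particular the exponent sums of $\zeta$, and hence the linking numbers of $J_k(\zeta)$, are divisible by $m$. By Lemma \ref{hopf}, $\cl_\bh(J_k(\zeta))\in m\Pi$. So Proposition \ref{ramsey} applies to $J_k(\zeta)$.

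Take one $L$ that works for all the finitely many triples $(\bh,m,z)$ and satisfies $L\geq k+2q$ for each of them. Take $n_0\geq L+n_1$ so large that the following holds. If $u\in[\bh]A_0$ has all coordinates of its degree at least $n_0$, then $u=[\bh\bb_1\cdots\bb_e]$ for blocks $\bb_\nu$ whose concatenation remains rich when any one of them is omitted.

\emph{Step 2: a character gives a labelled trace.}
Let $\deg u\geq n_0$ and let $z\in R_m(c,u)$. By \ref{pairing}, $z\in R_m(c,[\bh])$ for the word $\bh$ representing $uA_0$. We must show that $\lambda(z)=0$ for every morphism $\lambda:E\to\ZZ/m$.

Label $\bg$ by $1,\dots,n$ and view $\lambda$ as a morphism on $P_\bg$. On the orbit of the labelled word $\bg$ define $\lambda_{\bg b}(\gamma)=\lambda(b\gamma b^{-1})$. This does not depend on the choice of $b$.

Let $\bw$ be a labelled word of length at most $L$. By Theorem \ref{CP} and Lemma \ref{young} there is a rich word $\bk$, labelled by the remaining labels, with $\bw\bk\sim\bg$, and $\bk$ is unique up to equivalence. So $\lambda_\bw(\gamma):=\lambda_{\bw\bk}(\gamma\otimes1)$ is well defined. It is a labelled trace of size $L$.

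By the choice of $L$ we can label $\bh$ so that $\lambda_\bh(J_k(\zeta))=0$. Give the remaining labels to the blocks $\bb_\nu$ and put $\bg'=\bh\bb_1\cdots\bb_e$. By Lemma \ref{young}, $\bg'=\bg b$ for some braid $b$. The braids $bJ_n(\zeta)b^{-1}$ and $J_n(b(\zeta))$ induce the same automorphism of $\Gamma_n$, and $\bg(b(\zeta))=\bh(\zeta)=z$. Hence
\[
\lambda(z)=\lambda_{\bg'}(J_n(\zeta)).
\]

\emph{Step 3: decomposition of $J_n(\zeta)$.}
The braid $J_n(\zeta)$ is obtained from $J_{k+e}(\zeta)$ by replacing each of the last $e$ strands with a cable of $q$ strands. Let $\Lambda$ be the kernel of $P_{k+e}\to P_k$. It is the fundamental group of the space of $e$ distinct ordered points in a plane with $k$ punctures. Filling in the diagonals gives a surjection $\Lambda\to F^e$. The diagonals are connected smooth hypersurfaces, so the kernel is normally generated by the standard pure braids $A_{\nu\nu'}$ linking two of the last $e$ strands.

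Let $\push_\nu(w)\in\Lambda$ be the braid that brings the $\nu$-th of these strands next to the first $k$, applies $\push(w)$, and brings it back. By \eqref{j2},
\begin{equation}\label{decomp}
J_{k+e}(\zeta)=\rho\cdot\prod_{\nu=1}^e\push_\nu(\zeta^*)^{-1}\cdot(J_k(\zeta)\otimes1)
\end{equation}
with $\rho\in\ker(\Lambda\to F^e)$. In all the other braids of \eqref{decomp} the last $e$ strands have pairwise linking number zero. So $\rho$ is a product of conjugates in $\Lambda$ of the $A_{\nu\nu'}^{\pm1}$, with exponent sum zero for each pair $\nu,\nu'$. We now cable \eqref{decomp} and evaluate $\lambda_{\bg'}$ on each factor.

The last factor gives $\lambda_\bh(J_k(\zeta))=0$.

The factor $\push_\nu(\zeta^*)$ gives $\mu_{\bb_\nu}(\zeta^*)$, in the notation of Lemma \ref{factor}. Since $\Delta^2\in P_\bh$, we have $[D,F]\subset[F,P_\bh]$. So this value is zero by \eqref{zeta} and Lemma \ref{factor}.

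It remains to treat $\rho$. After cabling, an element of $\Lambda$ fixes $\bh$ and conjugates the letters of each block. Since $\bh$ is rich, the value of $\lambda_{\bg'}$ on a conjugate of $A_{\nu\nu'}$ is $\lambda_{\bb\bb'}(\beta)$, where $\bb$ and $\bb'$ are conjugates of $\bb_\nu$ and $\bb_{\nu'}$ with the same labels. By \eqref{p2} we have $\bh\bb\sim\bh\bb_\nu$. The invariance and additivity shown in \ref{pairing} then give
\[
\lambda_{\bh\bb'}(\beta)+\lambda_{\bb\bb'}(\beta)=\lambda_{\bh\bb'}(\beta)+\lambda_{\bb_\nu\bb'}(\beta).
\]
So $\bb$ can be replaced by $\bb_\nu$. The two blocks play symmetric roles by (T1), so $\bb'$ can be replaced by $\bb_{\nu'}$. Thus all conjugates of $A_{\nu\nu'}$ have the same value, and $\lambda_{\bg'}(\rho)=0$.

We conclude that $\lambda(z)=0$. Hence $R_m(c,u)\subset E^{(m)}$, and Proposition \ref{upper} gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)--(4)}]
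Part (2) follows from Lemma \ref{split} and Proposition \ref{upper}. Part (3) follows from Lemma \ref{split} and Theorem \ref{equality}, since $G$ has only finitely many subsets $c$.

If $R_m(c)=Z^m$ for all $m$ dividing $q$, then \eqref{star} holds for every $u$, so all data with this $c$ are neutral. Conversely, consider the datum with word $\bv^j$ for large $j$. Its lifting invariant lies in $A_0$, so $R_m(c,u)=R_m(c)$ by \ref{pairing}. If this datum is neutral, (3) gives $R_m(c)=Z^m$. The last sentence of (4) follows from (1).
\end{proof}

By \eqref{period} we also have $R_m(c,u)=R_m(c)$ for the data of Harbater--Mumford type $(h_1,h_1^{-1},\dots,h_l,h_l^{-1})$. So for these too the group $\Pi$ drops out of the criterion.

\section{One conjugacy class, and small groups}\label{sec:oneclass}

\begin{proof}[Proof of Theorem \ref{main} \textup{(5)}]
Since $\pi(U_g)=C_G(g)$, for any $c$ and any $g\in c$ we have
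\begin{equation}\label{cent}
R_m(c)\subset Z\cap C_G(g)^{(m)}.
\end{equation}
An element of the right-hand side lifts to some $t\in U_g^{(m)}$. This lift is central, so it lies in $U_h^{(m)}$ for all conjugates $h$ of $g$. Thus \eqref{cent} is an equality when $c$ is one class. As in Lemma \ref{split}, the equalities $Z\cap C_G(g)^{(m)}=Z^m$ for $m$ dividing $q$ mean that $Z$ is a direct factor of $C_G(g)$.
\end{proof}

By \eqref{cent}, a datum is neutral whenever $Z$ is a direct factor of one of the groups $C_G(g_i)$. This is the condition that a tangential base point provides, and it covers the abelian and the centerless case. The quaternion group shows that for several classes it is not necessary, so that the group $U$ is really needed.

\begin{cor}\label{twelve}
If $|G|<12$, every datum is neutral. For the non-abelian group $G=\ZZ/3\rtimes\ZZ/4$ there are infinitely many topological types without a smallest base.
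\end{cor}

\begin{proof}
The only non-abelian groups of order less than $12$ with non-trivial center are the dihedral and the quaternion group of order $8$. In the dihedral group, $c$ contains a reflection. Its centralizer is $(\ZZ/2)^2$, so \eqref{cent} applies.

In the quaternion group, $c$ contains two non-commuting elements $g,h$. It is enough to check that $R_2(c)=1$. The group $U_g$ is generated by $e_g$ and $Z(U)$, so it is abelian, and the same holds for $U_h$. If $-1\in R_2(c)$, there are $a\in U_g$ and $b\in U_h$ with $a^2=b^2$ lying over $-1$. Then $\pi(a)=g^{\pm1}$ and $\pi(b)=h^{\pm1}$. As $U^{\mathrm{ab}}$ is torsion-free, $a$ and $b$ have the same image in it. So $g$ and $h$ have the same image in $G^{\mathrm{ab}}$, which is false.

In $\ZZ/3\rtimes\ZZ/4$ the class $c$ of an element $g$ of order $4$ generates the group, and $Z=\langle g^2\rangle$ is not a direct factor of $C_G(g)=\langle g\rangle$. So $R_2(c)\neq Z^2$, and by Theorem \ref{main}(3) the datum $\bv^j$ is not neutral for any large $j$.
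\end{proof}

\section{Few branch points}\label{sec:few}

\begin{proof}[Proof of Theorem \ref{main} \textup{(6)}]
If $n\leq4$, the group $H_\theta$ is free, so \eqref{ext} splits. This case is well known.

For $n=5$ let $G=(\ZZ/d)^4\times\ZZ/d$ with the product
\[
(a,s)(b,s')=(a+b,\ s+s'+a_1b_2+a_2b_3+a_3b_4).
\]
Commutators are given by the alternating form $\omega(a,b)=\sum_{i=1}^3(a_ib_{i+1}-a_{i+1}b_i)$, which has Pfaffian $1$. So $Z=0\times\ZZ/d$. Let $g_1,\dots,g_4$ be the standard basis vectors of $(\ZZ/d)^4\times0$ and put $g_5=(g_1g_2g_3g_4)^{-1}$. A pure braid replaces each $g_i$ by a conjugate, that is, multiplies it by a central element. Since $\omega$ is unimodular, this change is an inner automorphism. Hence $H_\theta=H$ and $\Y_\theta=\M_{0,5}$.

The commuting braids $\sigma_1^2$ and $\sigma_3^2$ act on $\bg$ as conjugation by
\[
y_1=g_1g_2g_4\qquad\text{and}\qquad y_2=g_1g_3g_4
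\]
respectively. Indeed $y_1$ commutes with $g_3,g_4$ and acts on $g_1,g_2$ as $g_1g_2$ does, and similarly for $y_2$. Moreover $\omega(y_1,y_2)=-1$.

Let $a\in\I$. The pairs $(i,j)$ such that $\sigma_1^{2i}\sigma_3^{2j}$ lies in $p^{-1}(H_a)$ form a sublattice of $\ZZ^2$ of index $e\leq[H:H_a]$. By \eqref{conj}, $f_a(\sigma_1^{2i}\sigma_3^{2j})\in y_1^iy_2^jZ$. So the images under $f_a$ of a basis of this sublattice have commutator $\pm e\in\ZZ/d$. These images commute, so $d$ divides $e$. Therefore $[H:H_a]\geq d$.
\end{proof}

\begin{say}\label{needed}
Finally we check that Theorem \ref{main}(3) fails without a lower bound on the number of branch points. Let $G=\ZZ/3\rtimes\ZZ/4$, let $g\neq h$ be conjugate elements of order $4$, and take the datum $(g,g,h,h)$. It is neutral because $n=4$. The element $t=e_g^2$ is central, so it equals $e_{g'}^2$ for every $g'\in c$, and $u=e_g^4$. By \eqref{period}, $\langle t,u\rangle\in2\Pi$. Hence $1\neq g^2\in R_2(c,u)$, while $Z^2=1$. So \eqref{star} does not hold.
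\end{say}

\begin{thebibliography}{99}

\bibitem{Bi} J.~S. Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton Univ. Press, 1974.

\bibitem{CH} K. Coombes and D. Harbater, \emph{Hurwitz families and arithmetic Galois groups}, Duke Math. J. 52 (1985), 821--839.

\bibitem{DD} P. D\`ebes and J.-C. Douai, \emph{Algebraic covers: field of moduli versus field of definition}, Ann. Sci. \'Ecole Norm. Sup. (4) 30 (1997), 303--338.

\bibitem{DDE} P. D\`ebes, J.-C. Douai and M. Emsalem, \emph{Familles de Hurwitz et cohomologie non ab\'elienne}, Ann. Inst. Fourier 50 (2000), 113--149.

\bibitem{FR} M. Falk and R. Randell, \emph{Pure braid groups and products of free groups}, in: Braids, Contemp. Math. 78 (1988), 217--228.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FRS} R. Fenn, C. Rourke and B. Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

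\bibitem{Fr} M.~D. Fried, \emph{Fields of definition of function fields and Hurwitz families -- groups as Galois groups}, Comm. Algebra 5 (1977), 17--82.

\bibitem{FV} M.~D. Fried and H. V\"olklein, \emph{The inverse Galois problem and rational points on moduli spaces}, Math. Ann. 290 (1991), 771--800.

\bibitem{GT} A. Ghigi and C. Tamborini, \emph{A topological construction of families of Galois covers of the line}, arXiv preprint, April 2022.

\bibitem{HMW} Z. Himes, J. Miller and J.~C.~H. Wilson, \emph{Representation stability for ordered Hurwitz spaces}, arXiv:2509.05516.

\bibitem{LL1} A. Landesman and I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem{LL2} A. Landesman and I. Levy, \emph{The stable homology of Hurwitz modules and applications}, arXiv:2510.02068.

\bibitem{Lo} R. Lopez, \emph{The Brauer group of $BG$ and gerbe structures of moduli spaces}, arXiv:2601.05370.

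\bibitem{No} T. Nosaka, \emph{Homotopical interpretation of link invariants from finite quandles}, Topology Appl. 193 (2015), 1--30.

\bibitem{RW} O. Randal-Williams, \emph{Homology of Hurwitz spaces and the Cohen--Lenstra heuristic for function fields}, S\'eminaire Bourbaki, Ast\'erisque 422 (2020).

\bibitem{We} S. Wewers, \emph{Field of moduli and field of definition of Galois covers}, Proc. Sympos. Pure Math. 70 (2002); arXiv:math/0108003.

\bibitem{Wo} M.~M. Wood, \emph{An algebraic lifting invariant of Ellenberg, Venkatesh, and Westerland}, Res. Math. Sci. 8 (2021), Paper No.~21.

\end{thebibliography}

\end{document}
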